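\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\halt}{\mathsf{stop}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\pass}{\mathsf{skip}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Pg}{\mathsf{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Undecidability for planar self-similar sets]{Total disconnectedness of planar self-similar sets is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
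A fractal square is generated by a pattern of squares in an $n\times n$ grid. Lau, Luo and Rao showed how to decide whether it is totally disconnected. We prove that this problem becomes undecidable if the squares may slide within their columns, and also if they stay on the grid but may be rotated or reflected. Hence there is no algorithm for the topological dimension, the homeomorphism problem or the Lipschitz equivalence of planar self-similar sets, even with one contraction ratio and the open set condition.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $n\ge2$ and $I=[0,1]^2$. We consider similitudes
\begin{equation}\label{eq1.1}
S_i(x)=(\sigma_i(x)+d_i)/n,\qquad i=1,\dots,N,
\end{equation}
where $\sigma_i$ is one of the eight symmetries of $I$, $d_i$ is a rational point of $[0,n-1]^2$, and the squares $S_i(I)$ have disjoint interiors. The open set condition holds, so the attractor $F=\bigcup_iS_i(F)$ has Hausdorff dimension $\log N/\log n$ \cite{Fa}. The images of $I$ under $k$-fold compositions of the $S_i$ are the \emph{$k$-cells}, and $F_k$ denotes their union. If every $\sigma_i$ is the identity and every $d_i$ is integral, $F$ is a \emph{fractal square}. We weaken these two requirements one at a time, and call $F$
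\begin{itemize}
\item a \emph{sliding square} if every $\sigma_i$ is the identity and the first coordinate of every $d_i$ is an integer;
\item a \emph{turning square} if every $d_i$ is integral.
\end{itemize}

\medskip

Much is known about fractal squares. Xi and Xiong \cite{XX10} classified the totally disconnected ones up to Lipschitz equivalence. Lau, Luo and Rao \cite{LLR} divided all fractal squares into three types, one of which consists of the totally disconnected sets, and gave an algorithm that finds the type in at most $38n^{10}$ rounds. For finer results see \cite{LRX,CKLY} and the survey \cite{LR}. The two wider classes are less understood. Turning squares include the Sierpi\'nski relatives \cite{Ta}, and Ruan and Xiao \cite{RX} showed how to test their connectedness. Sliding squares are homogeneous sets of Lalley--Gatzouras type, and Xiao \cite{Xi} found a set of that type with a component that is not locally connected. Bandt \cite[\S8]{Ba} points out that no algorithm is available for the total disconnectedness of automata-generated spaces, and that the problem is hard even for self-similar sets in the plane. He also asks whether topological dimension can be determined at a finite level.

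The closest published undecidability results that we know use affine maps with different rates of contraction in different directions. Dube \cite{Du} proved that one cannot decide whether the first-level pieces of a self-affine set are disjoint (he calls such a system totally disconnected). Jolivet and Kari \cite{JK} proved that one cannot decide whether a graph-directed self-affine set has empty interior.

\medskip

The purpose of this paper is to show that the algorithm of \cite{LLR} has no counterpart in either of the wider classes. Throughout, \emph{component} stands for connected component.

\begin{theorem}\label{main}
Given a Turing machine $\Mm$ and a rational $\delta>0$, one can compute a sliding square and a turning square, both of Hausdorff dimension less than $1+\delta$, such that each of these two sets $F$ satisfies the following.

{\rm (i)} If $\Mm$ halts on the blank tape, then $F$ is totally disconnected.

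{\rm (ii)} Otherwise a component of $F$ meets both the left and the right side of $I$.

\noindent In particular, total disconnectedness is undecidable in both classes.
\end{theorem}

The bound on the dimension cannot be lowered to a number below $1$, since sets of dimension less than $1$ are totally disconnected. After a vertical stretch, a sliding square satisfies $F=(F+\mathcal D)/n$ with $\mathcal D\subset\mathbb Z^2$. So the problem is also undecidable for the very equation studied in \cite{LLR}, once the digits may leave $\{0,\dots,n-1\}^2$.

\begin{Cor}\label{cor}
The following hold for sliding squares, and for turning squares.

{\rm (i)} No algorithm computes the topological dimension.

{\rm (ii)} No algorithm decides whether two such sets are homeomorphic, or whether they are Lipschitz equivalent. This remains so if one of them is a fractal square with pairwise disjoint $1$-cells.

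{\rm (iii)} No computable function of the data \eqref{eq1.1} bounds, for totally disconnected $F$, the first $k$ for which $F_k$ fails to join the left side of $I$ to the right side.
\end{Cor}

We build $F$ from wires, each of which is a Cantor family of strands. The binary address of a strand serves as a stack. There are two difficulties. Wires in the plane cannot cross, so only order-preserving operations on addresses are available. Also, a totally disconnected set has no permanent wires, so every wire must contain the halting test, including the wires of which the test is made. The test therefore has to keep different strands apart before its own wires are known to do so. We break this circle by making the test consume the address as fast as it creates workspace (Lemmas \ref{transmit} and \ref{width}).

Sections 2 and 3 describe the sets and their components. Section 4 constructs the test. Section 5 places it in the square and completes the proofs.

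\medskip

Several ingredients have precedents elsewhere. Our diagrams extend the strand diagrams for Thompson's group $F$ \cite{BeMa}. Recursive definitions of maps of the Cantor set encode machines in \cite{BaMi}, where no order has to be preserved. Undoing a computation after its use is Bennett's device \cite{Be}. Drawing a fixed circuit at a large zoom factor is familiar from self-simulating tilings \cite{DRS}.

\section{\bf Diagrams and layouts}

Let $\Omega=\{0,1\}^{\mathbb N}$. For a finite binary word $u$, let $[u]\subset\Omega$ be its cylinder and $|u|$ its length. The empty word is $\varepsilon$.

A \emph{diagram} is a finite plane graph whose edges are called \emph{wires}. Its vertices are terminals, free ends, \emph{boxes} and \emph{forks}. A box has an input and an output, and carries a name from a finite set of \emph{gates}. A fork has a stem and two branches. It may be travelled towards the stem or away from it. In both cases the branch on the traveller's right has number $0$ and the other has number $1$.

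We define \emph{terms} inductively, each with a diagram that is travelled from one input terminal to one output terminal. Here $a\in\{0,1\}$.
\begin{itemize}
\item A gate $g$ is a term. Its diagram is one box.
\item $\push_a$: the input enters branch $a$ of a fork whose stem is the output. The other branch comes from a free end.
\item $\pop_a$: the input enters the stem of a fork whose branch $a$ is the output. The other branch goes to a free end.
\item $\halt$: the input goes to a free end, and the output comes from another.
\item $t;t'$: the diagram of $t$ followed by that of $t'$.
\item $\langle t_0,t_1\rangle$: the input splits at a fork, branch $a$ passes through the diagram of $t_a$, and the two branches merge at a second fork.
\end{itemize}
A \emph{program} assigns a term $t_g$ to each gate $g$, and distinguishes one gate $\Pg$. Recursion is allowed.

\medskip

The \emph{elements} are the gates, the fork, and finitely many \emph{links}, which will be used to make wires. Gates and links have two \emph{ends}, and the fork has three. Each element $q$ has a diagram $\Delta_q$ with two terminals for each end. These are the \emph{ports}, with port $0$ on the traveller's right and port $1$ on the left.
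\begin{itemize}
\item For a link, $\Delta_q$ consists of two parallel lines. Line $a$ runs from port $a$ of one end, through a box $\Pg$, to port $a$ of the other end.
\item For the fork, travelled towards the stem, $\Delta_q$ has two halves. In half $a$, the ports $0,1$ of branch $a$ enter the branches $0,1$ of a fork, whose stem leads to port $a$ of the stem of $q$.
\item For a gate $g$, the two input ports merge at a fork, pass through the diagram of $t_g$, and split at a fork into the two output ports.
\end{itemize}

\medskip

We now put these objects in the plane. Until the end of the construction, $I$ is allowed to be a rectangle. Mark the ends of all elements as distinct points of $\partial I$, with the input of each gate on the left side and its output on the right side. Surround them by pairwise disjoint closed segments of $\partial I$ of equal length that contain no corner. These are the \emph{windows}. We always take $n$ so large that
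\begin{equation}\label{eq2.1}
3\diam I/n\ \text{ is less than the distance between any two windows.}
\end{equation}

A segment $W$ of radius $\rho$ has two \emph{subwindows}, of radius $\rho/n$, centred at distance $3\rho/5$ from its centre. Iterating, we get sets $W^{(k)}$ made of $2^k$ segments, and a Cantor set $C(W)=\bigcap_kW^{(k)}$. When $W$ is crossed in a given direction, we number the right subwindow $0$ and the left one $1$ in every generation. This gives each point of $C(W)$ an \emph{address} in $\Omega$. Reversing the direction, or reflecting the plane, interchanges $0$ and $1$ in all addresses and in the numbers of ports and branches.

Let $\{S_c\}_{c\in\Cc}$ be similitudes of ratio $1/n$ that map $I$ onto subrectangles of $I$ with disjoint interiors, and let $F$ be their attractor. We refer to $c$, or to $S_c(I)$, as a cell. The windows of a $k$-cell are the images of the windows of $I$. Suppose that $\Cc$ is partitioned into sets $\Cc_q$, one for each element, and that each cell $c$ is assigned an element $\lambda(c)$, its \emph{role}. The windows of $c$ that come from the ends of $\lambda(c)$ are \emph{active}. Put
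\[
F^q=\bigcup_{c\in\Cc_q}S_c(F).
\]
The set $S_c(F^p)$ is an \emph{active piece} if $p=\lambda(c)$, and an \emph{idle piece} otherwise.

\begin{Def}\label{layout}
{\rm These data form a \emph{layout} of the program if the following hold.

(L1) A cell of $\Cc_q$ is disjoint from the cells outside $\Cc_q$, and meets $\partial I$ only inside the windows of $q$. For every $k$, two windows of $k$-cells are equal or disjoint.

(L2) The cells of $\Cc_q$ form a copy of $\Delta_q$, with the same right and left, in the following sense. Each box or fork is one cell with that role, and $S_c$ is a homothety when $\lambda(c)$ is a gate. Each wire is a non-empty chain of cells whose roles are links. Successive cells share an active window, called a \emph{joint}. Every other active window is a port or a free end. The ports are the subwindows of the windows of $q$. A free end meets neither $\partial I$ nor another cell.

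(L3) No component of the union of the idle pieces meets two windows of $I$.}
\end{Def}

By (L1), $F$ is the disjoint union of the compact sets $F^q$, and $F^q$ meets $\partial I$ only in the windows of $q$. Thus each cell contains a copy of every element, but only one of these copies is put to use.

\section{\bf $F$ and its components}

Fix a layout. We first discard the idle pieces at all levels. Define
\[
G^q_0=F^q,\qquad G^q_{k+1}=\bigcup_{c\in\Cc_q}S_c\big(G_k^{\lambda(c)}\big),\qquad G^q=\bigcap_kG^q_k .
\]
The sets $G_k^q$ are compact and decrease with $k$, so $G^q=\bigcup_{c\in\Cc_q}S_c(G^{\lambda(c)})$. We will use the following elementary fact. If $Z$ is a finite union of compact sets $Z_i$, and $V_i$ is clopen in $Z_i$, then
\begin{equation}\label{glue}
V_i\cap Z_j=V_j\cap Z_i\ \text{ for all } i,j\quad\Longrightarrow\quad \textstyle\bigcup_iV_i\ \text{ is clopen in } Z.
\end{equation}

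\begin{Lem}\label{core}
{\rm (i)} An active piece meets no idle piece, and two active pieces meet only in a common joint.

{\rm (ii)} $G_k^q$ is clopen in $F^q$, and $G^q\cap W=C(W)$ for each window $W$ of $q$.
\end{Lem}

\begin{proof}
(i) Pieces in the same cell are disjoint. Pieces in different cells can meet only on the boundaries of the cells, hence in a window of each, and these windows coincide by (L1). Suppose that one piece is active. The window is then active, and is a joint because it is shared. Only two cells contain it, and in each of them only the active piece meets it.

(ii) We show by induction that $G^q_k$ is clopen in $F^q$ and that
\begin{equation}\label{trace}
G_k^q\cap W=F^q\cap W^{(k)}.
\end{equation}
This is clear for $k=0$. Assume it for $k$ and all elements. The set $S_c(G_k^{\lambda(c)})$ is clopen in the active piece of $c$. By \eqref{trace}, two such sets agree on the common points of their pieces. So $G^q_{k+1}$ is clopen in $G_1^q$ by \eqref{glue}, and $G^q_1$ is clopen in $F^q$ by (i). Active pieces meet $\partial I$ only in ports, and a port meets no piece except the active piece of its cell. Hence \eqref{trace} for the two cells at the ports of $W$ gives \eqref{trace} for $k+1$.

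Finally $W^{(k)}\subset F_k$ by (L2) and induction. Therefore $C(W)\subset F\cap W\subset F^q$, and \eqref{trace} yields $G^q\cap W=C(W)$.
\end{proof}

\begin{Lem}\label{small}
In each $k$-cell take a compact subset of the corresponding copy of $F$, no component of which meets two windows of the cell. Then the components of the union of these sets have diameter at most $3n^{-k}\diam I$.
\end{Lem}

\begin{proof}
In a compact metric space each component is an intersection of clopen sets. So each given set is a finite disjoint union of compact parts that meet at most one window each. Parts in different cells meet only inside a common window. A connected subset of the union therefore lies in one part, or in the union of the parts that meet one window.
\end{proof}

\begin{Prop}\label{disc}
Suppose that, for every element $q$, no component of $G^q$ meets two windows. Then $F$ is totally disconnected.
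\end{Prop}

\begin{proof}
Let $Y$ be a component of $F^q$. By Lemma \ref{core}(ii), either $Y\subset G^q$, or $Y\subset G^q_k\setminus G^q_{k+1}$ for some $k\ge0$. Let $J$ be the union of the idle pieces. The set $G^q_k\setminus G^q_{k+1}$ is covered by the copies of $J$ in the $k$-cells. If $k=0$, then $Y$ meets at most one window by (L3). If $k\ge1$, the same follows from (L3), Lemma \ref{small} and \eqref{eq2.1}.

Thus no component of $F$ meets two windows. Now apply Lemma \ref{small} to the copies of $F$ in the $k$-cells, and let $k\to\infty$.
\end{proof}

\medskip

To verify the hypothesis of this proposition we use the following notion. Fix a direction of travel through $q$, from input to output if $q$ is a gate.

\begin{Def}
{\rm A tuple $(A_e)$ of clopen subsets of $\Omega$, one for each end $e$ of $q$, is \emph{separable} for $q$ if some clopen subset of $G^q$ meets the window of each $e$ in exactly the points with address in $A_e$.}
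\end{Def}

The tuples $(\Omega,\dots,\Omega)$ and $(\emptyset,\dots,\emptyset)$ are separable. Separable tuples are closed under finite unions and complements. The next lemma is immediate from Lemma \ref{core} and \eqref{glue}.

\begin{Lem}\label{label}
Label the joints, ports and free ends of $\Cc_q$ by clopen sets of addresses, so that each cell receives a tuple that is separable for its role. If the ports of the end $e$ have labels $A_{e,0}$ and $A_{e,1}$, then $(0A_{e,0}\cup1A_{e,1})_e$ is separable for $q$.
\end{Lem}

We also need a criterion for connection. Given relations $R(g)\subset\Omega\times\Omega$ for the gates, extend $R$ to all terms as follows. Let $R(\push_a)=\{(\omega,a\omega):\omega\in\Omega\}$, let $R(\pop_a)$ be its inverse, and let $R(\halt)=\emptyset$. Let $R(t;t')$ be $R(t)$ followed by $R(t')$, and put
\[
R(\langle t_0,t_1\rangle)=\{(a\omega,a\omega'):\ a\in\{0,1\},\ (\omega,\omega')\in R(t_a)\}.
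\]

\begin{Prop}\label{conn}
Suppose that $R(\Pg)$ is the identity of $\Omega$ and that $R(g)\subset R(t_g)$ for every gate $g$. Then points with the same address at the two ends of a link lie in one component of $F$.
\end{Prop}

\begin{proof}
For a link, call two points at its ends \emph{related} if they have the same address. For the fork, relate $\omega$ on branch $a$ to $a\omega$ on the stem. Both rules are unchanged by reflection and by reversal of direction. For a gate $g$, use $R(g)$.

Every related pair of $q$ can be followed through $\Cc_q$. That is, there is a finite sequence of cells, each entered and left at related points, which leads from the first point of the pair to the second. For a link this holds because $R(\Pg)$ is the identity. For the fork, the point $a'\omega$ of branch $a$ is the point $\omega$ of its port $a'$. The fork in half $a$ sends it to $a'\omega$, and it arrives at the point $aa'\omega$ of the stem. For a gate and $(\omega,\omega')\in R(g)$, the first fork of $\Delta_g$ restores the address $\omega$. Since $R(g)\subset R(t_g)$, we can reach the last fork with address $\omega'$, and this leads to the output point $\omega'$.

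Since $F_0=I$ is connected and $F_{k+1}=\bigcup_cS_c(F_k)$, induction shows that related points lie in one component of $F_k$ for every $k$. These components form a decreasing sequence of continua, whose intersection is a continuum in $F$.
\end{proof}

\section{\bf A halting test}

We first write the run of $\Mm$ in a convenient form. Let $\Sigma$ consist of the tape symbols and the pairs (state, symbol). Modify $\Mm$ so that it remembers the parity of time and exchanges left and right at every second step. If the tape of the new machine is reversed after each step, we obtain the run of $\Mm$ up to reflection. Let $\varphi:\Sigma^3\to\Sigma$ be the local rule of the new machine. Put $A=\Sigma^2$ and
\[
f\big((p_1,p_2),(p_3,p_4)\big)=\big(\varphi(p_2,p_3,p_4),\,\varphi(p_1,p_2,p_3)\big).
\]
Let $\square\in A$ be the pair of blanks, and let $x_*\in A$ consist of the initial head cell and a blank. Define \emph{rows} $U_j\in A^*$ by $U_0=x_*$ and
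\[
U_{j+1}=f(x_k,\square)\,f(x_{k-1},x_k)\cdots f(x_1,x_2)\,f(\square,x_1)\quad\text{if }U_j=x_1\cdots x_k .
\]
Passing to the next row performs one step and reverses the tape. Call a letter of $A$ \emph{final} if it contains a halting state. Then $\Mm$ halts if and only if some row contains a final letter.

\medskip

Choose $r$ so that $A$ and a further symbol $\#$ can be identified with distinct elements of $\Gamma=\{0,1\}^r$. Elements of $\Gamma$ are \emph{letters}, but lengths are always counted in bits. For $y=a_1\cdots a_r\in\Gamma$ write
\[
\push_y=\push_{a_r};\cdots;\push_{a_1},\qquad \pop_y=\pop_{a_1};\cdots;\pop_{a_r}.
\]
Let $\case(y\mapsto t_y)$ be the term obtained by nesting $\langle\cdot,\cdot\rangle$ to depth $r$, with $t_y$ at the leaf $y$. Leaves that are not listed carry $\halt$. This term reads one letter $y$, applies $t_y$ to the rest of the address, and puts $y$ back. Write $\pass(t)$ for the case in which all leaves carry $t$.

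Our program has the following gates, where $y\in\Gamma$ and $x\in A$:
\begin{align*}
\In_y&:=\case\big(x'\in A\mapsto\In_y,\ \ \#\mapsto\pass(\push_y)\big),\\
\Out_y&:=\case\big(x'\in A\mapsto\Out_y,\ \ \#\mapsto\pass(\pop_y)\big),\\
\X&:=\In_\#;\ \X_\square;\ \Out_\#,\\
\X_x&:=\case\big(x'\in A\text{ not final}\mapsto\In_{f(x,x')};\,\X_{x'};\,\Out_{f(x,x')},\\
&\hspace{22mm}\#\mapsto\pass(\push_{f(x,\square)};\,\X;\,\pop_{f(x,\square)})\big),\\
\K&:=\push_\#;\ \push_{x_*};\ \X;\ \pop_{x_*};\ \pop_\#,\\
\Pg&:=\pass(\pass(\pass(\K))).
\end{align*}
For $v\in A^*$ and $d\in\Gamma$, the gate $\In_y$ changes $v\#dw$ into $v\#dyw$, and $\Out_y$ undoes this. The gate $\X$ writes the next row behind the next letter of the address. Precisely, let $U_j=x_1\cdots x_k$, $x_0=\square$, and let $w$ be a finite or infinite binary word. Put
\[
Y_0=\varepsilon,\qquad Y_i=f(x_{i-1},x_i)Y_{i-1},\qquad z_i=x_{i+1}\cdots x_k\,\#\,d\,Y_i\,\#\,w .
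\]
Reading off the definitions, we get the chain of calls
\begin{equation}\label{calls}
(\X,\,U_j\#dw)\to(\X_{x_0},z_0)\to\cdots\to(\X_{x_k},z_k)\to(\X,\,U_{j+1}\#w).
\end{equation}
At each arrow, the term of the gate on the left reads at most two letters, inserts one letter, calls the gate on the right with the word shown, and then removes the inserted letter. If $U_j$ has a final letter, the chain ends in $\halt$ when the first such letter is read. For finite $w$,
\begin{equation}\label{lengths}
|U_{j+1}\#w|=|U_j\#dw|\quad\text{and}\quad|z_i|=|U_j\#dw|+r .
\end{equation}
For the rest of this section, $F$ is the attractor of a layout of this program.

\begin{theorem}\label{nonhalt}
If $\Mm$ does not halt, then a component of $F$ meets both windows of any given link.
\end{theorem}

\begin{proof}
Let $R(\In_y)$ consist of the pairs $(v\#d\omega,\,v\#dy\omega)$ with $v\in A^*$, $d\in\Gamma$, $\omega\in\Omega$, and let $R(\Out_y)$ be its inverse. Let $R(\Pg)$ and $R(\K)$ be the identity of $\Omega$. Let $R(\X)$ be the identity on $\bigcup_j[U_j\#]$. Let $R(\X_x)$ be the identity on the set of all $z_i$ with $x_i=x$, taken over all $j\geq 0$, $d\in\Gamma$ and $w\in\Omega$.

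No row has a final letter, so \eqref{calls} gives $R(g)\subset R(t_g)$ for $g=\X$ and $g=\X_x$. For the other gates this inclusion is immediate. Proposition \ref{conn} applies.
\end{proof}

\medskip

For the halting case we run the program on finite words. Add a symbol $\bot$ with $[\bot]=\emptyset$, $|\bot|=0$ and $a\bot=\bot$. Statements $t:u\Rightarrow v$ are \emph{derived} by finitely many uses of the following rules.
\begin{itemize}
\item[(a)] $t:\varepsilon\Rightarrow\varepsilon$ and $t:\bot\Rightarrow\bot$, for every term $t$.
\item[(b)] $\push_a:u\Rightarrow au$ and $\pop_a:au\Rightarrow u$. Also $\halt:u\Rightarrow v$ for all $u,v$.
\item[(c)] If $t:u\Rightarrow v$ and $t':v\Rightarrow w$, then $t;t':u\Rightarrow w$.
\item[(d)] If $t_a:u\Rightarrow v$, then $\langle t_0,t_1\rangle:au\Rightarrow av$.
\item[(e)] If $t_g:u\Rightarrow v$, then $g:u\Rightarrow v$.
\end{itemize}
The \emph{width} of a derivation is the greatest length of a word in it. To carry a word of length $m$, the wires must resolve $m$ bits. We express this as follows.

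\medskip
\noindent$(T_m)$\quad For every link, $([u],[u])$ is separable whenever $|u|\le m$. For the fork, the tuple with $[u]$ on branch $a$, $\emptyset$ on the other branch and $[au]$ on the stem is separable whenever $|au|\le m$.

\medskip
\noindent This property is unchanged by reflection and by reversal of direction, so it applies to link and fork cells however they are placed.

\begin{Lem}\label{sound}
If $(T_m)$ holds and $g:u\Rightarrow v$ has a derivation of width at most $m$, then $([u],[v])$ is separable for the gate $g$.
\end{Lem}

\begin{proof}
We prove the following by induction on a derivation of $t:u\Rightarrow v$ of width at most $m$. The wires of the diagram of $t$ can be labelled by sets $[w]$ with $|w|\le m$, with $[u]$ at the input and $[v]$ at the output, so that every fork and box receives a separable tuple. The lemma is the case $t=g$.

For (a), label all wires by $\Omega$, or all by $\emptyset$. For (b) and (d), label the unused branch and everything on it by $\emptyset$, and use $(T_m)$ at the forks. For $\halt$ there is nothing to check, and (c) is clear.

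For (e), extend the labelling from the diagram of $t_g$ to $\Delta_g$. If $u=au'$ is a non-empty word, label the wire at input port $a$ by $[u']$ and the wire at the other input port by $\emptyset$. If $u$ is $\varepsilon$ or $\bot$, label both by $[u]$. Treat the output in the same way. Give all the windows along a wire the label of that wire. By $(T_m)$, the two outer forks and all link cells receive separable tuples. Lemma \ref{label} shows that $([u],[v])$ is separable for $g$.
\end{proof}

\begin{Lem}\label{transmit}
Suppose that $\Pg:u\Rightarrow u$ has a derivation of width $|u|$ for every word $u$. Then $(T_m)$ holds for all $m$.
\end{Lem}

\begin{proof}
$(T_0)$ is trivial. Assume $(T_m)$, and let $|u|\le m$. By Lemma \ref{sound}, $([u],[u])$ is separable for $\Pg$. In the diagram of a link, label line $a$ by $[u]$ and the other line by $\emptyset$. Lemma \ref{label} shows that $([au],[au])$ is separable.

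In the diagram of the fork, label half $1-a$ by $\emptyset$. If $u=\varepsilon$, label half $a$ by $\Omega$. If $u=a'u'$, label the branch $a'$ of the fork in half $a$ by $[u']$, its other branch by $\emptyset$, and its stem by $[u]$. By $(T_m)$ and Lemma \ref{label}, the tuple with $[u]$ on branch $a$, $\emptyset$ on the other branch and $[au]$ on the stem is separable. This proves $(T_{m+1})$.
\end{proof}

\begin{Lem}\label{width}
{\rm (i)} For every word $u$, $\Pg:u\Rightarrow u$ has a derivation of width $|u|$.

{\rm (ii)} If $\Mm$ halts, then $\Pg:u\Rightarrow\bot$ is derivable for all sufficiently long $u$.
\end{Lem}

\begin{proof}
(i) We claim that, for all $j$ and all binary words $z$,
\begin{equation}\label{claim}
\X:U_j\#z\Rightarrow U_j\#z\quad\text{has a derivation of width at most }|U_j\#z|+r .
\end{equation}
We use induction on $|z|$. First let $|z|<r$ and $v\in A^*$. On $v\#z$, the gates $\In_y$ and $\Out_y$ read $v\#$ by rules (d) and (e), and then exhaust $z$ inside $\pass$. Rule (a) ends the derivation, so both gates send $v\#z$ to itself. Induction on $|v|$ now gives $\X_x:v\#z\Rightarrow v\#z$ for all $x$. Here we use $\halt:w\Rightarrow w$ at a final letter, and exhaust $z$ in the same way when $v=\varepsilon$. Hence $\X:v\#z\Rightarrow v\#z$, and no word longer than $v\#z$ occurs.

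Next let $z=dw$ with $d\in\Gamma$. For $v\in A^*$ and any word $w'$, the statements
\[
\In_y:v\#dw'\Rightarrow v\#dyw',\qquad\Out_y:v\#dyw'\Rightarrow v\#dw'
\]
are derivable with width $|v\#dyw'|$. So at each arrow of \eqref{calls}, if the gate on the right sends its word to itself, then so does the gate on the left. The chain ends either in $\halt$, which may send its word to itself, or in $(\X,U_{j+1}\#w)$, where the induction hypothesis applies. The bound on the width follows from \eqref{lengths}. This proves \eqref{claim}.

Taking $j=0$, we obtain $\K:z\Rightarrow z$ with width at most $|z|+3r$. If $|u|\ge3r$, then $\Pg$ applies $\K$ to a word $z$ of length $|u|-3r$, and (i) follows. If $|u|<3r$, rules (a), (d) and (e) suffice.

(ii) Let $U_j$ be the first row with a final letter, and let $|z|\ge(j+1)r$. Starting from $(\X,U_0\#z)$, we can follow \eqref{calls} through the rows $U_0,\dots,U_j$ until $\halt$ is reached. There we choose the output $\bot$. It passes through all remaining steps by (a), (c), (d) and (e). Thus $\K:z\Rightarrow\bot$, and $\Pg:u\Rightarrow\bot$ whenever $|u|\ge(j+4)r$.
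\end{proof}

\begin{theorem}\label{halts}
If $\Mm$ halts, then $F$ is totally disconnected.
\end{theorem}

\begin{proof}
By Lemmas \ref{transmit} and \ref{width}(i), $(T_m)$ holds for all $m$. By Lemmas \ref{sound} and \ref{width}(ii), $([u],\emptyset)$ is separable for $\Pg$ for all $u$ of some fixed length. Taking the union, we see that $(\Omega,\emptyset)$ is separable for $\Pg$.

In the diagram of a link, label the wires before the two boxes by $\Omega$ and those after them by $\emptyset$. This shows that $(\Omega,\emptyset)$, and hence $(\emptyset,\Omega)$, is separable for every link.

Now let $e$ be an end of any element $q$. Label the two ports of $e$ by $\Omega$, and all other active windows in $\Cc_q$ by $\emptyset$. The cells at these ports are links, so Lemma \ref{label} applies. It gives a clopen subset of $G^q$ that contains all of $G^q$ in the window of $e$ and misses the other windows. The theorem follows from Proposition \ref{disc}.
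\end{proof}

\section{\bf Constructions and consequences}

It remains to find layouts in the two classes.

\begin{Prop}\label{exist}
For every program one can compute layouts, with $n$ arbitrarily large and $N=O(n)$ cells, whose attractors are sliding squares up to a vertical scaling. The same holds for turning squares. In both cases some link has its ends on the left and right sides of $I$.
\end{Prop}

In both constructions the ends of different elements will not interlace on $\partial I$. We can then draw all the diagrams $\Delta_q$ disjointly in $I$, with the ports at the centres of the subwindows and everything else in the interior. These centres do not depend on $n$. After a deformation we may assume the following.
\begin{itemize}
\item Each wire consists of horizontal and vertical segments, has at least one corner, and is perpendicular to $\partial I$ at a port.
\item Each box lies inside a horizontal segment and is travelled from left to right. Each free end is the end of a horizontal segment.
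\item Each fork has the shape $\vdash$, with its stem pointing to the right.
\end{itemize}
The coordinates that are not fixed by the ports can be perturbed, so they may be taken rational, with the parity condition needed below. Such a drawing can be found by exhaustive search. We fix it first, and then choose $n$.

We describe the cells in the enlarged rectangle $nI$, where they are congruent to $I$. Each cell will lie within a distance of its segment that is bounded independently of $n$, and there will be $O(n)$ cells. For large $n$, cells along disjoint segments are therefore disjoint. Moreover, only the cells at the ports meet the boundary, and they meet it inside the proper windows. This gives the first part of (L1). Let the program have $h-2$ gates.

\begin{proof}[Proof for sliding squares]
Put $M=2h+13$, $I=[0,1]\times[0,M]$, $L_j=(0,j)$ and $R_j=(1,j)$. The windows have radius $1/3$, and the ends are placed as follows.
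\[
\begin{array}{l|l}
\text{element}&\text{ends}\\\hline
\text{lower link}&L_1,\ R_1\\
\text{gates}&L_j,\ R_j\quad(2\le j\le h-1)\\
\text{fork}&\text{stem }R_h,\ \text{branches }L_h,\ L_{M-2}\\
\text{link }\supset'&L_{h+1},\ L_{M-3}\\
\text{link }\supset&L_{h+2},\ L_{M-4}\\
\text{link }\subset&R_{h+2},\ R_{M-3}\\
\text{upper link}&L_{M-1},\ R_{M-1}
\end{array}
\]
They do not interlace. We call $\supset$, $\subset$, $\supset'$ the \emph{bends}. Their \emph{spans}, the distances between their two ends, are $h+7$, $h+8$, $h+9$. Take $n$ divisible by all denominators in the drawing, so that its vertices and corners in $nI$ are lattice points. All cells will be translates $I+z$ with $z\in\mathbb Z^2$.

Along a horizontal segment put one cell in each column. In the column just to the right of a box, its role is that gate. In the first column of a stem, its role is the fork. Among the remaining cells, use the upper link next to the bottom of a vertical segment and in the second column from a port, and use the lower link elsewhere. Place each cell so that its ends, or its stem in the case of a fork, lie on the segment. A fork cell has its branches on the vertical line through the fork. We shorten the vertical segment above it so that it starts at the upper branch.

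At each end of a vertical segment there is now a cell, on one side of the segment, with an active window centred at that end. Divide the segment into intervals. Join the endpoints of each interval by a bend, alternately on the right of the segment ($\supset$ or $\supset'$) and on its left ($\subset$). The first and last bends must lie on the sides opposite to the two cells already present. This is possible for every sufficiently large integer length, because an extra pair of bends adds $2h+15$ or $2h+17$, and these numbers are coprime.

Consider two successive cells in one of the two columns beside this segment. Their nearest active ends on the segment are separated by the span of a bend, which is at least $h+7$. The lower cell extends at most $4$ above its end, and the upper cell at most $h+2$ below its end. So the cells are disjoint, and (L2) holds.

The windows of $k$-cells are vertical segments of radius $n^{-k}/3$ centred on $n^{-k}\mathbb Z^2$, which completes (L1). An idle piece that meets $\partial I$ lies in the cell at a port. This cell is a lower link and its only neighbour is an upper link. The first has no window below their joint, and the second has none above it. Hence the idle piece meets no other piece, and (L3) follows.

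The maps are $x\mapsto(x+z)/n$ with $z\in\mathbb Z^2$. Dividing the second coordinate by $M$ gives a sliding square.
\end{proof}

\begin{proof}[Proof for turning squares]
Let $I=[0,1]^2$. For $|j|\le h$, \emph{position $j$} on a side is the point at signed distance $j/(2h+1)$ from its midpoint. Let $L_j$ and $R_j$ be these points on the left and right sides, counted upwards. Let $B$ and $T$ be the midpoints of the bottom and top sides. The windows have radius $1/(3(2h+1))$, and the ends are placed as follows.
\[
\begin{array}{l|l}
\text{element}&\text{ends}\\\hline
\text{corner link}&B,\ R_{-h}\\
\text{shift links}&L_{-j},\ R_{1-j}\quad(1\le j\le h)\\
\text{level link}&L_1,\ R_1\\
\text{gates}&L_j,\ R_j\quad(2\le j\le h-1)\\
\text{fork}&\text{stem }T,\ \text{branches }L_h,\ R_h
\end{array}
\]
They do not interlace. Choose the coordinates of the segments and interior vertices of the drawing in the form $\frac12+\xi$, with $\xi$ a rational of odd denominator. This is compatible with the positions of the ports. Let $n$ be an odd multiple of these denominators. In $nI$ the segments then run along the middle lines of rows and columns of the unit grid, and the corners and interior vertices are centres of grid squares.

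The cells are the grid squares met by the drawing. A square containing a corner, a box or a fork is given the role of the corner link, that gate or the fork. We choose its symmetry $\sigma$ so that its active ends face the incident segments, with $\sigma$ the identity for a gate.

The other cells form long straight runs. The position of the active window is prescribed at both ends of a run; at a port or free end we take position $0$. By a shift link under a suitable symmetry, one cell can change the position from any $j$ to $j+1$ or $j-1$ within $[-h,h]$. By the level link it can keep position $1$. So any run of at least $2h+2$ cells can be filled: move to position $1$, stay there as long as necessary, and move to the required position. This gives (L2).

The set of positions is symmetric, so the windows of $k$-cells occupy the standard positions on the edges of the grid of mesh $n^{-k}$. This completes (L1). As $F$ contains no corner of $I$, pieces in different cells meet only across a side shared by successive cells. In a corner cell, one of the two shared sides is the image of the bottom of $I$. Its only window is active, so no idle pieces meet across it. A connected set of idle points that starts at the cell of a port therefore cannot get past the first corner of its wire. This proves (L3).
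\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{exist} to the program of Section 4. Since $N=O(n)$, we can choose $n$ with $\log N/\log n<1+\delta$. Part (i) is Theorem \ref{halts}. Part (ii) is Theorem \ref{nonhalt}, applied to the lower link or the level link.
\end{proof}

\medskip

For Lipschitz equivalence we use a theorem of Xi and Xiong \cite[Theorem 3]{XX13}. Let $\Lambda\subset\mathbb R^2$ be a lattice, and let $E$ be generated by $N$ maps $x\mapsto g_ix/n+b_i$. Assume that $b_i\in\Lambda$ and that the $g_i$ lie in a finite group of linear isometries preserving $\Lambda$. If $E$ is totally disconnected and no two different compositions of the maps coincide, then $E$ is Lipschitz equivalent to $\{1,\dots,N\}^{\mathbb N}$ with the metric $n^{-\min\{k:\,\omega_k\ne\omega'_k\}}$. This applies to all totally disconnected sliding and turning squares, since different $k$-cells have disjoint interiors.

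\begin{proof}[Proof of Corollary \ref{cor}]
Let $F$ be the set that Theorem \ref{main} associates with $\Mm$.

(i) A non-empty compact metric space has topological dimension $0$ if and only if it is totally disconnected.

(ii) Take $n$ so large that $N\le n^2/4$. Let $E$ be a fractal square with the same $n$ and with $N$ digits whose coordinates are even. Its $1$-cells are disjoint. If $\Mm$ halts, then $F$ and $E$ are Lipschitz equivalent by the theorem just quoted. Otherwise they are not even homeomorphic.

(iii) Suppose that $k$ is such a computable bound. Then $\Mm$ halts if and only if $F_k$ does not join the left side of $I$ to the right side. This can be checked in finitely many steps, contrary to the undecidability of the halting problem.
\end{proof}

\end{document}
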